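\documentclass[11pt]{amsart}
\usepackage[right=3cm, left=3cm, top=2cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Aligned noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a noise aligned when its positive local contractions form a chain. We construct an aligned noise with a continuum of pairwise non-isomorphic subnoises, none of them black, which have uncountable spectral sets. This answers in the negative Tsirelson's question whether a noise without black subnoises must have countable spectral sets. A second example shows that even perfect spectral sets do not force a black subnoise.
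\end{abstract}
\maketitle

Let $(\Omega,\cf,\pp)$ be a probability space for which the complex Hilbert space $H=L^2(\Omega)$ is separable; $\sigma$-fields are taken modulo null sets. A \emph{noise} is a family of $\sigma$-fields $(\cf_{s,t})_{s<t}$ generating $\cf$, together with a measurable measure-preserving flow $T_h$ carrying $\cf_{s,t}$ to $\cf_{s+h,t+h}$, such that $\cf_{r,s}$ and $\cf_{s,t}$ are independent and generate $\cf_{r,t}$. A \emph{subnoise} is a noise $(\cg_{s,t})$ with the same flow and $\cg_{s,t}\subset\cf_{s,t}$; we identify it with the $\sigma$-field $\cg$ that it generates. For a finite union of intervals $A$, let $\cf_A$ be the corresponding $\sigma$-field, $H_A=L^2(\cf_A)$, and $E_A$ the projection onto $H_A$. The \emph{first chaos} consists of the vectors $F$ with $E_{r,t}F=E_{r,s}F+E_{s,t}F$ for all $r<s<t$. A noise is \emph{classical} if its first chaos generates $\cf$, and \emph{black} if it is non-trivial and its first chaos is zero. General references are \cite{tsirelson-scaling, tsirelson-survey}.

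We use the following facts from Sections 3d, 6a and 6d of \cite{tsirelson-scaling}. There is a unique projection-valued measure $Q$ on the space of compact sets $S\subset\rr$, the \emph{spectral sets}, such that $Q\{S\subset A\}=E_A$. It satisfies $Q\{t\in S\}=0$ for each $t$, and the first chaos is the range of $Q\{|S|=1\}$. A noise is classical if and only if almost every spectral set is finite. A non-trivial noise is black if and only if almost every spectral set is perfect. We write $\mu_F=\ip{F}{Q(\cdot)F}$ and $\phi(S)=\int\phi\,dQ$. For a bounded interval $I$ we have $H=H_I\otimes H_{\rr\setminus I}$, and the factorization of the projections $E_A$ gives
\begin{equation}\label{factor}
\phi(S\cap \bar I)=\phi(S)|_{H_I}\otimes 1.
\end{equation}
If $F$ is measurable for a subnoise $\cg$, then $E_AF=\ee[F\mid\cg_A]$, so $\mu_F$ is the same in the subnoise as in the noise.

It follows that a noise with at most countable spectral sets has no black subnoise. Tsirelson asked about the converse \cite[Question 6d4]{tsirelson-scaling}: \emph{if a noise contains no black subnoise, does it follow that all spectral sets are at most countable?} We show that it does not. Our first counterexample is an extension of the Wiener noise whose subnoises we determine completely; they form a chain (Theorem~\ref{main}). Our second counterexample has non-empty perfect spectral sets with positive measure (Theorem~\ref{perfect}), so the natural weakening of the question also has a negative answer. We know of no earlier answer to either form. The closest examples are the noises of Harris flows, whose spectral sets Warren and Watanabe \cite{warren-watanabe} showed can be uncountable, and the extensions of the Wiener noise by signs attached to random countable sets, due to Warren \cite{warren} and Vidmar and Warren \cite{vidmar-warren}. We are not aware of a determination of the subnoises of the Harris noises.

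The method comes from Jankowski, Markiewicz and Powers \cite{jmp}. They observed that the two factors of a tensor product of spatial E$_0$-semigroups give incomparable subordinates, so that a total order on the subordinates excludes tensor decompositions. A black subnoise of a non-black noise creates a tensor product inside that noise, and it can be excluded in the same way. Our examples are projective limits, like the first black noise of Tsirelson and Vershik \cite{tsirelson-vershik}, with the parameters chosen one at a time as in the approximation method of Anosov and Katok \cite{anosov-katok}.

\begin{definition}
A contraction $C$ on $H$ is \emph{local} if $C1=C^*1=1$, it commutes with the flow and with all $E_{s,t}$, and $C(FG)=(CF)(CG)$ whenever $F\in H_{r,s}$ and $G\in H_{s,t}$. A \emph{subordinate} of the noise is a local contraction which is positive as a Hilbert space operator. The noise is \emph{aligned} if its subordinates are totally ordered. It is \emph{prime} if it is not generated by two independent non-trivial subnoises.
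\end{definition}

Subordinates are the positive contractive local cocycles of the product system $(H_{0,t})$ which fix the unit $1$. Thus our notion is the relative form of alignment in \cite{jmp}, and it allows a non-zero first chaos. The conditional expectation onto a subnoise is a subordinate. By \eqref{factor}, so are $2^{-|S|}$ and $2^{-|S'|}$, where $S'$ is the set of accumulation points of $S$ and $2^{-\infty}=0$.

Notice that a black subnoise is independent of every classical subnoise. Indeed, its mean zero vectors have infinite spectral sets, so they are orthogonal to all vectors with finite spectral sets.

\begin{prop}\label{order}
The subnoises of an aligned noise are totally ordered by inclusion, and all of them are prime. If the first chaos is non-zero, then none of them is black.
\end{prop}
\begin{proof}
The order of conditional expectations is inclusion of $\sigma$-fields. Independent non-trivial $\sigma$-fields are incomparable, so there are no two independent non-trivial subnoises. This gives primeness. A non-zero first chaos generates a non-trivial classical subnoise, and a black subnoise would be independent of it.
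\end{proof}

Both of our examples are limits of towers. A \emph{tower} is a sequence of noises $(\cf^k_{s,t})$, $k\geq0$, on one probability space and with one flow, such that their $\sigma$-fields $\cf^k$ together generate $\cf$ and
$$
\cf^{k-1}_{s,t}\subset\cf^k_{s-\delta_k,t}
$$
for a summable sequence $\delta_k>0$. Put $H^k=L^2(\cf^k)$ and $\rho_k=\sum_{j>k}\delta_j$. The $\sigma$-fields $\cf^k_{s+\rho_k,t}$, taken to be trivial when $s+\rho_k\geq t$, increase with $k$. We define
$$
\cf_{s,t}=\bigvee_{k}\cf^k_{s+\rho_k,t}.
$$
Let $\cd_k\subset H^k$ be increasing finite sets of unit vectors, with $\cd_k$ containing the first $k$ vectors of a fixed orthonormal basis of $H^j$ for each $j\leq k$. Their union is total in $H$.

\begin{lemma}\label{tower}
If $\|F-\ee[F\mid\cf^k_{\rr\setminus(0,\rho_k)}]\|\leq 2^{-k}$ for all $k$ and all $F\in\cd_k$, then $(\cf_{s,t})$ is a noise.
\end{lemma}
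\begin{proof}
Covariance, independence and the inclusion $\cf_{r,s}\vee\cf_{s,t}\subset\cf_{r,t}$ pass to the increasing limit. The family generates $\cf$ because $\cf^k_{s,t}\subset\cf_{s-\rho_k,t}$. By totality and stationarity,
$$
F_k=\ee[F\mid\cf^k_{\rr\setminus(s,s+\rho_k)}]\longrightarrow F
$$
for every $F\in H$ and every $s$. If $F$ is $\cf^j_{r+\rho_j,t}$-measurable and $r<s<t$, then for large $k$ the vector $F_k$ is measurable for $\cf^k_{r+\rho_k,s}\vee\cf^k_{s+\rho_k,t}$. Hence $\cf_{r,t}\subset\cf_{r,s}\vee\cf_{s,t}$.
\end{proof}

In any noise $E_{\rr\setminus(0,\eta)}\to1$ strongly as $\eta\to0$. So the hypothesis of the lemma holds once $\rho_k\leq\eta_k$ for a number $\eta_k>0$ determined by the levels $0,\dots,k$. In our examples these levels are fixed before $\delta_{k+1}$ is chosen, and all the bounds $\rho_k\leq\eta_k$ are met by requiring
\begin{equation}\label{small}
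\delta_{k+1}\leq\min_{j\leq k}2^{j-k-1}\eta_j .
\end{equation}

We now describe the first tower. Put $\sgn 0=1$. Given independent two-sided Brownian motions $B$ and $X^k$, define
\begin{equation}\label{step}
dX^{k-1}_u=\sgn(B_u-B_{u-\delta_k})\,\sgn(X^k_u-X^k_{u-\delta_k})\,dX^k_u .
\end{equation}
By L\'evy's theorem, $B$ and $X^{k-1}$ are again independent Brownian motions. Kolmogorov's theorem therefore gives a process $(B,X^0,X^1,\dots)$ with stationary increments which satisfies \eqref{step} for all $k\geq1$. Let $\cf^k_{s,t}$ be generated by the increments of $B$ and $X^k$ in $(s,t)$. This is a tower, and the increments of $B$ in $(s,t)$ are $\cf_{s,t}$-measurable. We write $B(f)$ and $X^k(f)$ for Wiener integrals.

For $|\beta|,|z|\leq1$, let $\Gamma_k(\beta,z)$ be the contraction which vanishes on $H\ominus H^k$ and multiplies by $\beta^mz^n$ the Wiener chaos of order $m$ in $B$ and order $n$ in $X^k$. For real $f=(f_1,f_2)\in L^2(\rr;\rr^2)$ put $w_k(f)=\exp(iB(f_1)+iX^k(f_2))$. These vectors are total in $H^k$, and
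\begin{equation}\label{weyl}
\ip{w_k(f)}{\Gamma_k(\beta,z)w_k(g)}=\exp\Big(-\tfrac12\|f\|^2-\tfrac12\|g\|^2+\beta(f_1,g_1)+z(f_2,g_2)\Big).
\end{equation}
The operator $O_\beta=\Gamma_k(\beta,0)$ does not depend on $k$. For $\beta,x\in[0,1]$ define
$$
a(x)=\tfrac2\pi\arcsin x,\qquad \psi_\beta(x)=a(\beta)\,a(x)\,x,\qquad \psi=\psi_1 .
$$
Superscripts on $\psi_\beta$ denote iteration. In the next two lemmas, vectors of $H^k$ are regarded as fixed functionals of $(B,X^k)$.

\begin{lemma}\label{onestep}
Let $\ck\subset H^k$ be compact. As $\delta_{k+1}\to0$,
$$
\ip{F}{\Gamma_{k+1}(\beta,x)G}-\ip{F}{\Gamma_k(\beta,\psi_\beta(x))G}\longrightarrow0
$$
uniformly for $F,G\in\ck$ and $\beta,x\in[0,1]$.
\end{lemma}
\begin{proof}
All the operators are contractions, so it suffices to treat $F=w_k(f)$ and $G=w_k(g)$ with $f,g$ bounded and compactly supported. Write $X=X^{k+1}$ and $\delta=\delta_{k+1}$. Let $(B,B')$ and $(X,X')$ be independent pairs of Brownian motions with correlations $\beta$ and $x$. Let $\sigma$ and $\sigma'$ be the products of signs in \eqref{step} formed from $(B,X)$ and $(B',X')$. By Mehler's formula the first inner product equals $\ee e^{iM}$, where
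$$
M=\int g_1\,dB'+\int g_2\sigma'\,dX'-\int f_1\,dB-\int f_2\sigma\,dX .
$$
This is the final value of a continuous martingale with total quadratic variation
$$
q=\|f\|^2+\|g\|^2-2\beta(f_1,g_1)-2x\int f_2g_2\,\sigma\sigma'\,du .
$$
Since $q$ is bounded, $\ee e^{iM+q/2}=1$.

The signs of two centered jointly Gaussian variables with correlation $x$ have covariance $a(x)$. Hence $\ee\,\sigma(u)\sigma'(u)=a(\beta)a(x)$, and by \eqref{weyl} the second inner product equals $e^{-\ee q/2}$. The values of $\sigma\sigma'$ at points more than $\delta$ apart are independent, so the variance of $q$ is $O(\delta)$. Therefore
$$
|\ee e^{iM}-e^{-\ee q/2}|\leq e^{-\ee q/2}\,\ee\,|e^{\ee q/2}-e^{q/2}|=O(\delta^{1/2}),
$$
with constants depending only on $f$ and $g$.
\end{proof}

The next lemma says that at a high level a local contraction is described by two numbers. This is the source of the total order.

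\begin{lemma}\label{compare}
Let $\cd\subset H^k$ be finite and let $\epsilon>0$. There is $\eta>0$ with the following property. Suppose that $(\cf_{s,t})$ is a noise, that $\rho_k\leq\eta$, and that $C$ is a local contraction such that
\begin{equation}\label{scalar}
CB(f)=\beta B(f),\qquad C^*B(f)=\bar\beta B(f)\qquad\text{for all } f\in L^2(\rr).
\end{equation}
Then there is $z$ with $|z|\leq1$ such that $|\ip{F}{(C-\Gamma_k(\beta,z))G}|\leq\epsilon$ for $F,G\in\cd$. If $C$ is a subordinate, then $z\in[0,1]$.
\end{lemma}
\begin{proof}
After approximating by linear combinations and decreasing $\epsilon$, we may assume that $\cd$ consists of vectors $w_k(f)$ with $f$ a dyadic step function. Choose an integer $L\geq1$ such that all these $f$ are supported in $[-L,L]$ and satisfy $|f|\leq L$. Let $\ell=2^{-n}<1$ be so small that they are constant on the intervals $I_j=(j\ell,(j+1)\ell)$. Put $\eta=\ell^2$ and $I_j'=(j\ell+\eta,(j+1)\ell)$. Restricting $f$ to $\bigcup_j I_j'$ changes $w_k(f)$ by at most $L(2L\ell)^{1/2}$ in norm, so it suffices to treat the restricted functions.

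Let $Y_j=(Y_j^1,Y_j^2)$ be the increment of $(B,X^k)$ over $I_j'$. It is $\cf_{I_j}$-measurable because $\rho_k\leq\eta$, and it is a translate of $Y_0$. Define
$$
z=\ip{Y_0^2}{CY_0^2}/(\ell-\eta),\qquad \Delta=C-\Gamma_k(\beta,z).
$$
Then $\Delta1=\Delta^*1=0$. By \eqref{scalar} and the choice of $z$, we also have $\ip{Y_j^m}{\Delta Y_j^{m'}}=0$ for $m,m'\in\{1,2\}$. For $p\in\rr^2$ with $|p|\leq L$,
$$
\|p\cdot Y_j\|\leq L\ell^{1/2},\qquad \|e^{ip\cdot Y_j}-1-ip\cdot Y_j\|\leq L^2\ell .
$$
It follows that $|\ip{e^{ip\cdot Y_j}}{\Delta e^{ip'\cdot Y_j}}|\leq 6L^4\ell^{3/2}$ whenever $|p|,|p'|\leq L$.

For the restricted functions, $\ip{w_k(f)}{Cw_k(g)}$ is by locality a product of $2L/\ell$ numbers $\ip{e^{ip\cdot Y_j}}{Ce^{ip'\cdot Y_j}}$, each of modulus at most one. By \eqref{weyl} the same is true with $\Gamma_k(\beta,z)$ in place of $C$. The two products differ by at most $12L^5\ell^{1/2}$, and we conclude by taking $\ell$ small.
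\end{proof}

We can now fix the parameters. The Taylor coefficients $c_n$ of the iterate $\psi^k$ are non-negative and have sum one. With $h_n$ the normalized Hermite polynomials, the unit vector $Z_k=\sum_nc_n^{1/2}h_n(X^k_1-X^k_0)$ satisfies
$$
\ip{Z_k}{\Gamma_k(1,x)Z_k}=\psi^k(x).
$$
Suppose that $\delta_1,\dots,\delta_k$ have been chosen. Include $Z_0,\dots,Z_k$ in $\cd_k$, and form the compact set
$$
\ck_k=\{\Gamma_j(1,x)F: j\leq k,\ F\in\cd_j,\ x\in[0,1]\}\supset\cd_k .
$$
Choose $\eta_k$ small enough for Lemma~\ref{tower}, and for Lemma~\ref{compare} with $\cd=\cd_k$ and $\epsilon=2^{-k}$. Then choose $\delta_{k+1}$ satisfying \eqref{small} and so small that the error in Lemma~\ref{onestep} is at most $2^{-k-1}$ on $\ck_k$. We denote the resulting noise by $\cn$.

Adding the errors, we obtain for $k\geq j$, $F,G\in\ck_j$ and $\beta,x\in[0,1]$ that
\begin{equation}\label{iterate}
\big|\ip{F}{\Gamma_k(\beta,x)G}-\ip{F}{\Gamma_j(\beta,\psi_\beta^{k-j}(x))G}\big|\leq2^{-j}.
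\end{equation}
Moreover, for each local contraction $C$ satisfying \eqref{scalar} there are numbers $z_k$, lying in $[0,1]$ if $C$ is a subordinate, such that
\begin{equation}\label{weak}
\Gamma_k(\beta,z_k)\longrightarrow C\quad\text{weakly}.
\end{equation}

The map $\psi$ is an increasing homeomorphism of $[0,1]$. For $\theta\in[0,1]$ put $\theta_k=\psi^{-k}(\theta)$. By \eqref{iterate}, the operators $\Gamma_k(1,\theta_k)$ have a weak limit $C_\theta$, and
\begin{equation}\label{uniform}
\big|\ip{F}{C_\theta G}-\ip{F}{\Gamma_j(1,\theta_j)G}\big|\leq2^{-j}\qquad(F,G\in\ck_j,\ \theta\in[0,1]).
\end{equation}
Thus $\theta\mapsto C_\theta$ is non-decreasing and weakly continuous. It is injective, since \eqref{uniform} gives $\ip{Z_j}{C_\theta Z_j}\to\theta$. Note that $C_1=1$, and that $C_0=O_1$ is the conditional expectation given $B$.

The following proposition reflects the doubly exponential growth of branching processes with infinite mean, studied by Darling \cite{darling}; here $\psi$ plays the role of the offspring generating function.

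\begin{prop}\label{chain}
For each $\theta\in[0,1]$, the operators $\Gamma_k(1,\theta_k)$ converge strongly to $C_\theta$, and $C_\theta$ is the conditional expectation onto a subnoise $\cn_\theta$ of $\cn$.
\end{prop}
\begin{proof}
We first show that $\Gamma_k(1,\theta_k^2)\to C_\theta$ weakly. This is clear for $\theta=0,1$, so let $0<\theta'<\theta<1$. The function $\Psi(u)=-\log\psi(e^{-u})$ vanishes at $0$, and it is concave because $\psi$ has non-negative Taylor coefficients. Also $\Psi(u)\sim\frac2\pi\sqrt{2u}$ as $u\to0$. Put $u_k=-\log\theta_k$, and define $\kappa_k>1$ by $\theta_k'=\theta_k^{\kappa_k}$. Since $\psi(x)<x$ on $(0,1)$, we have $u_k\to0$. By concavity,
$$
\kappa_{k-1}=\Psi(\kappa_ku_k)/\Psi(u_k)\leq\kappa_k .
$$
A finite limit $\kappa>1$ of this sequence would satisfy $\kappa=\sqrt\kappa$, so $\kappa_k\to\infty$. Hence for large $k$
$$
\Gamma_k(1,\theta'_k)\leq\Gamma_k(1,\theta_k^2)\leq\Gamma_k(1,\theta_k).
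$$
Letting $k\to\infty$ and then $\theta'\to\theta$ proves the claim.

For $F,G\in\cd_j$, apply \eqref{uniform} to $\Gamma_j(1,\theta_j)F\in\ck_j$ and $G$:
$$
\big|\ip{\Gamma_j(1,\theta_j)F}{C_\theta G}-\ip{F}{\Gamma_j(1,\theta_j^2)G}\big|\leq2^{-j}.
$$
Letting $j\to\infty$ gives $C_\theta^2=C_\theta$. Therefore
$$
\|\Gamma_k(1,\theta_k)F\|^2=\ip{F}{\Gamma_k(1,\theta_k^2)F}\longrightarrow\|C_\theta F\|^2,
$$
and the convergence is strong.

By Mehler's formula each $\Gamma_k(1,\theta_k)$ preserves non-negative functions, hence so does $C_\theta$. If $F$ is real and $C_\theta F=F$, then $C_\theta|F|\geq|F|$, and equality holds because $C_\theta$ is a contraction. The real vectors in the range of $C_\theta$ thus form a closed sublattice containing the constants. So the range is $L^2(\cg)$ for a $\sigma$-field $\cg$ (see \cite[Fact 2.1]{tsirelson-boolean}).

It remains to check locality. The operator $\Gamma_k(1,\theta_k)$ commutes with the flow and with the conditional expectation onto $\cf^k_{s+\rho_k,t}$, which tends strongly to $E_{s,t}$. Hence $C_\theta$ commutes with the flow and with $E_{s,t}$. Let $F$ and $G$ be measurable for $\cf^j_{r+\rho_j,s}$ and $\cf^j_{s+\rho_j,t}$ respectively. Then $\Gamma_k(1,\theta_k)$ is multiplicative on the pair $F,G$ for all $k\geq j$, and passing to the limit in $L^1$ gives $C_\theta(FG)=(C_\theta F)(C_\theta G)$. By density $C_\theta$ is local. In particular $C_\theta H_{r,t}=C_\theta H_{r,s}\otimes C_\theta H_{s,t}$, so the $\sigma$-fields $\cg\cap\cf_{s,t}$ form a subnoise.
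\end{proof}

\begin{theorem}\label{aligned}
The first chaos of $\cn$ is $\{B(f):f\in L^2(\rr)\}$, and every local contraction satisfies \eqref{scalar} for some $\beta$. The subordinates of $\cn$ are exactly the operators $O_\beta$ for $0\leq\beta<1$ and $C_\theta$ for $0\leq\theta\leq1$. Therefore $\cn$ is aligned.
\end{theorem}
\begin{proof}
The operators listed are subordinates, and they form a chain because $O_\beta\leq O_1=C_0$. Conversely, let $C$ be a subordinate which satisfies \eqref{scalar}, and take $z_k\in[0,1]$ as in \eqref{weak}.

If $\beta<1$, then $\psi_\beta^{k-j}(z_k)\leq a(\beta)^{k-j}\to0$ as $k\to\infty$. By \eqref{iterate} and \eqref{weak}, we get $|\ip{F}{(C-O_\beta)G}|\leq2^{-j}$ for all $j$ and $F,G\in\cd_j$. Hence $C=O_\beta$.

If $\beta=1$, put $\theta(k)=\psi^k(z_k)$. By \eqref{uniform} and \eqref{weak}, $C_{\theta(k)}\to C$ weakly. Hence $C=C_\theta$ for any limit point $\theta$ of the sequence $\theta(k)$.

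Now consider the subordinate $2^{-|S|}$. The vectors $B(f)$ lie in the first chaos, so it satisfies \eqref{scalar} with $\beta=1/2$. By what we have just proved,
\begin{equation}\label{number}
2^{-|S|}=O_{1/2}.
\end{equation}
Comparing the eigenspaces for the eigenvalue $1/2$ identifies the first chaos.

Finally, let $C$ be any local contraction. It commutes with all $E_{s,t}$, so $C$ and $C^*$ preserve the first chaos. The operator induced by $C$ on $L^2(\rr)$ commutes with translations and with multiplication by indicators of intervals, so it is a scalar. Thus \eqref{scalar} always holds, and the list of subordinates is complete.
\end{proof}

\section*{Noises without black subnoises}

The total order excludes black subnoises. The list of subordinates also shows that the spectral sets are uncountable.

\begin{theorem}\label{main}
The non-trivial subnoises of $\cn$ are exactly the noises $\cn_\theta$, $0\leq\theta\leq1$. They form a strictly increasing chain from the Wiener noise of $B$ to $\cn$. Each is prime and has no black subnoise. For $\theta>0$, the uncountable sets have positive spectral measure in $\cn_\theta$.
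\end{theorem}
\begin{proof}
The only projections in the list of Theorem~\ref{aligned} are the $C_\theta$ and the expectation $O_0$. This gives the subnoises. By Proposition~\ref{order} they are prime and none is black.

The subordinate $2^{-|S'|}$ is the identity on the first chaos. By Theorem~\ref{aligned} it is one of the $C_\theta$, and so it is a projection. Therefore $Q\{|S'|=1\}=0$. By \eqref{factor}, $Q\{|S'\cap I|=1\}=0$ for every bounded interval $I$ with rational endpoints. Hence for almost every $S$ the set $S'$ has no isolated points. A non-empty perfect set is uncountable, so almost every spectral set is either finite or uncountable.

By \eqref{number}, the projection $Q\{S\text{ finite}\}$ is $C_0$. If $\theta>0$, then $C_\theta-C_0\neq0$. For a unit vector $F$ in its range, $\mu_F$ is concentrated on uncountable sets.
\end{proof}

An isomorphism of noises is an isomorphism of measure algebras which intertwines the flows and matches the $\sigma$-fields of each interval.

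\begin{cor}\label{many}
There is a continuum of pairwise non-isomorphic prime noises which have uncountable spectral sets and no black subnoise.
\end{cor}
\begin{proof}
It suffices to show that the $\cn_\theta$ are pairwise non-isomorphic. An isomorphism from $\cn_\theta$ to $\cn_{\theta'}$ induces a unitary $U:C_\theta H\to C_{\theta'}H$, and $C=UC_\theta$ is a local contraction of $\cn$. By Theorem~\ref{aligned} and \eqref{weak}, it is a weak limit of operators $\Gamma_k(\beta,z_k)$. These commute with the self-adjoint operators $\Gamma_k(1,\theta_k)$, which tend strongly to $C_\theta$. Hence $C=CC_\theta=C_\theta C$. The range of $C$ is $C_{\theta'}H$, so $\theta'\leq\theta$. By symmetry $\theta'=\theta$.
\end{proof}

\section*{Perfect spectral sets}

A black subnoise produces spectral sets which are non-empty and perfect, not merely uncountable. We now show that this stronger condition is not sufficient either. The example uses signs attached to a dense random set, as in \cite{warren}, but the signs are not local to their points.

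Let $\Pi_0,\Pi_1,\dots$ be independent Poisson processes on $\rr$ with intensities $\lambda_0=1,\lambda_1,\dots$, and attach independent uniform signs $\zeta(t)$ to all their points. Put $\Lambda_k=\Pi_0\cup\dots\cup\Pi_k$, where each point remembers the index of its process. Define
$$
\sigma_k(t)=\sgn\sum_{u\in\Pi_k\cap(t-\delta_k,t)}\zeta(u),\qquad
\xi_k(t)=\zeta(t)\,\sigma_{j+1}(t)\cdots\sigma_k(t)\quad(t\in\Pi_j,\ j\leq k).
$$
Thus $\xi_k=\zeta$ on $\Pi_k$ and $\xi_{k-1}=\xi_k\sigma_k$ on $\Lambda_{k-1}$. By induction, given $\Lambda_k$ the signs $\xi_k$ are independent and uniform. Let $\cf^k_{s,t}$ be generated by the signed Poisson process $(\Lambda_k,\xi_k)$ restricted to $(s,t)$. This is again a tower.

Call a functional of a signed Poisson process $(\Lambda,\xi)$ \emph{pure} if it has the form
$$
G=\sum_{T\subset\Lambda,\ |T|<\infty}g(T)\,\xi^T,\qquad \xi^T=\prod_{t\in T}\xi(t),
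$$
with a non-random kernel $g\in L^2(\pi)$. Here $\pi=\sum_{n\geq0}\nu^{\otimes n}/n!$ and $\nu$ is the intensity measure. By Mecke's formula $\|G\|=\|g\|_{L^2(\pi)}$, so the pure vectors form a closed subspace. If the space on which $\Lambda$ lives is divided into two parts, this subspace is the tensor product of the pure subspaces of the two restrictions. Let $V_k\subset H^k$ be the pure subspace of $(\Lambda_k,\xi_k)$.

\begin{lemma}\label{pure}
Fix the levels up to $k$, and let $G\in V_k$. The distance from $G$ to $V_{k+1}$ tends to zero as $\delta_{k+1}\to0$ and $m=\lambda_{k+1}\delta_{k+1}\to\infty$.
\end{lemma}
\begin{proof}
Write $\sigma=\sigma_{k+1}$, and let $\Phi$ be the projection onto the pure subspace of $(\Pi_{k+1},\zeta)$. We have $G=\sum_{T\subset\Lambda_k}g(T)\,\xi_{k+1}^T\,\sigma^T$. The signed Poisson process $(\Lambda_k,\xi_{k+1}|_{\Lambda_k})$ is independent of $(\Pi_{k+1},\zeta)$, so
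$$
\operatorname{dist}(G,V_{k+1})^2=\int|g(T)|^2\big(1-\|\Phi\sigma^T\|^2\big)\,d\pi(T).
$$
For fixed $T$ and small $\delta_{k+1}$, the windows $(t-\delta_{k+1},t)$ with $t\in T$ are disjoint, and then $\|\Phi\sigma^T\|=\|\Phi\sigma(0)\|^{|T|}$. By dominated convergence it suffices to show that $\|\Phi\sigma(0)\|\to1$ as $m\to\infty$.

Let $n$ be the number of points of $\Pi_{k+1}$ in $(-\delta_{k+1},0)$, and let $W$ be the sum of their signs divided by $\sqrt m$. For $\tau\in\rr$ and large $m$, put $\alpha=\tau/\sqrt m$. Then
$$
e^{i\tau W}(\cos\alpha)^{-n}=\prod_u\big(1+i\zeta(u)\tan\alpha\big),
$$
with the product taken over those points, and the right side is pure. Since $n$ is Poisson with mean $m$,
$$
\ee(\cos\alpha)^{-n}=e^{m(\sec\alpha-1)}\to e^{\tau^2/2},\qquad
\ee(\cos\alpha)^{-2n}=e^{m\tan^2\alpha}\to e^{\tau^2}.
$$
Hence $(\cos\alpha)^{-n}\to e^{\tau^2/2}$ in $L^2$, and $\|(1-\Phi)e^{i\tau W}\|\to0$.

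The law of $W$ tends to the standard Gaussian law $\gamma$. So for every finite linear combination $p$ of functions $e^{i\tau x}$,
$$
\limsup_{m\to\infty}\|(1-\Phi)\sgn W\|\leq\|\sgn-p\|_{L^2(\gamma)}.
$$
Such $p$ are dense in $L^2(\gamma)$, and $\sigma(0)=\sgn W$.
\end{proof}

Start with the pure unit vector $G_0=\sum_{t\in\Pi_0\cap(0,1)}\zeta(t)$. Given the levels up to $k$ and $G_k\in V_k$, choose $\eta_k$ for Lemma~\ref{tower}. Then use Lemma~\ref{pure} to choose $\delta_{k+1}$ satisfying \eqref{small}, and $\lambda_{k+1}\geq1/\delta_{k+1}$, so that the projection $G_{k+1}$ of $G_k$ onto $V_{k+1}$ satisfies $\|G_{k+1}-G_k\|\leq2^{-k-2}$. We obtain a noise $\mathcal M$ and a vector $G=\lim G_k$ with $\|G\|\geq1/2$. Since $1\in V_k$ for all $k$, we have $\ee G=0$.

The unsigned processes $\Pi_k$ generate a classical subnoise $\cp$ of $\mathcal M$. Let $\cR_k$ be generated by $\cp$ and the signs $\zeta$ on all $\Pi_j$ with $j>k$. Given $\cR_k$, the signs $\xi_k$ are independent and uniform. For $j\geq k$, the sign $\xi_j(t)$ is determined by $\cR_k$ together with $\xi_k(t)$ if $t\in\Lambda_k$, and by $\cR_k$ alone otherwise. Therefore
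\begin{equation}\label{fresh}
\cf_A\subset\cR_k\vee\sigma\big(\xi_k(t):t\in\Lambda_k\cap A\big).
\end{equation}

\begin{lemma}\label{first}
Every vector in the first chaos of $\mathcal M$ is $\cp$-measurable.
\end{lemma}
\begin{proof}
It suffices to treat a first chaos vector $Y\in H_{r,t}$. Put $Y_k=\ee[Y\mid\cp\vee\cf^k]$. For any finite partition of $(r,t)$ into intervals $I$, we have $Y=\sum_IE_IY$. By \eqref{fresh}, the contribution of $E_IY$ to $Y_k$ depends only on $\cp$ and on the signs $\xi_k$ in $I$. Almost surely, sufficiently fine partitions separate the points of $\Lambda_k\cap(r,t)$. Hence
$$
Y_k=\ee[Y\mid\cp]+\sum_{u\in\Lambda_k\cap(r,t)}c_k(u)\,\xi_k(u),\qquad c_k(u)=\ee[Y\xi_k(u)\mid\cp].
$$
For $u\in\Lambda_{k-1}$ we have $\xi_{k-1}(u)=\xi_k(u)\sigma_k(u)$, and $\sigma_k(u)$ does not involve the sign $\xi_k(u)$. Therefore
$$
c_{k-1}(u)=c_k(u)\,\ee[\sigma_k(u)\mid\cp].
$$
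The last factor is the conditional probability that the sum defining $\sigma_k(u)$ vanishes. It is at most $1/2$ when $\Pi_k$ meets $(u-\delta_k,u)$. Since $\lambda_k\delta_k\geq1$, the Borel--Cantelli lemma shows that almost surely this happens for infinitely many $k$, for each point $u$. But $|c_k(u)|\leq\ee[\,|Y|\mid\cp]$, so all $c_k(u)$ vanish. Letting $k\to\infty$ gives $Y=\ee[Y\mid\cp]$.
\end{proof}

\begin{theorem}\label{perfect}
The noise $\mathcal M$ has no black subnoise. Nevertheless, the non-zero measure $\mu_G$ is concentrated on non-empty perfect sets.
\end{theorem}
\begin{proof}
Suppose that $\cg$ is a black subnoise. Then $\cg$ is independent of $\cp$. Let $F\in L^2(\cg_{r,t})$ have mean zero, and fix $k$. Cut $(r,t)$ into $n$ equal intervals, and let $A_n$ be the random union of those which contain no point of $\Lambda_k$. Put
$$
F_n=\sum_A1_{\{A_n=A\}}\,\ee[F\mid\cg_A],
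$$
where $A$ runs over the possible values of $A_n$. By \eqref{fresh}, $F_n$ is $\cR_k$-measurable. Since $A_n$ is independent of $\cg$,
$$
\|F-F_n\|^2=(\pp\otimes\mu_F)\{S\not\subset\bar A_n\}.
$$
Each fixed point lies in $S$ with $\mu_F$-measure zero, so $S\cap\Lambda_k=\emptyset$ almost everywhere for $\pp\otimes\mu_F$. As $S$ is compact and $\Lambda_k$ is locally finite, it follows that $S\subset\bar A_n$ for large $n$. Hence $F_n\to F$, and $F$ is $\cR_k$-measurable. Given $\cp$, the $\sigma$-fields $\cR_k$ and $\cf^k$ are independent, so
$$
\ee[F\mid\cp\vee\cf^k]=\ee[F\mid\cp]=0.
$$
Letting $k\to\infty$ gives $F=0$. Thus $\cg$ is trivial, a contradiction.

We turn to $\mu_G$. The empty set has measure zero because $\ee G=0$. If $S$ has an isolated point, then $|S\cap\bar I|=1$ for some interval $I=(r,t)$ with rational endpoints. By \eqref{factor}, the range of $Q\{|S\cap\bar I|=1\}$ is spanned by products $YZ$, where $Y\in H_I$ is in the first chaos and $Z\in H_{\rr\setminus I}$. So it suffices to prove that $\ip{G}{YZ}=0$.

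By Lemma~\ref{first}, $Y$ is a mean zero vector in $L^2(\cp_I)$. By approximation we may assume that, for some $j$, the vector $Y$ is a mean zero function of $\Lambda_j\cap I$ and $Z$ is measurable for $\cf^j_{\rr\setminus(r,t+\rho_j)}$. Then $Z$ is $\cf^k_{\rr\setminus I}$-measurable for all $k\geq j$. In $\ip{G_k}{YZ}$, first average over the signs $\xi_k$ in $I$. This leaves $Y$ and $Z$ unchanged, and replaces $G_k=\sum_Tg_k(T)\xi_k^T$ by
$$
\sum_{T\cap I=\emptyset}g_k(T)\,\xi_k^T .
$$
Because the kernel $g_k$ is non-random, this sum is $\cf^k_{\rr\setminus I}$-measurable. Since $Y$ is independent of $\cf^k_{\rr\setminus I}$ and has mean zero, we get $\ip{G_k}{YZ}=0$. Letting $k\to\infty$ completes the proof.
\end{proof}

The two examples are of different kinds. The noise $\mathcal M$ is not aligned, since $\Pi_0$ and $\Pi_1$ generate independent subnoises, and we make no claim that $\cn$ has non-empty perfect spectral sets. We do not know whether an aligned noise with non-zero first chaos can have such sets with positive measure.

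\providecommand{\bysame}{\leavevmode\hbox to3em{\hrulefill}\thinspace}

\end{document}
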